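\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\rig}{\lambda_{\mathrm{rig}}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}

\begin{document}
\title{Optimal rigidity ranges on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the range of parameters for which the Euler--Lagrange equation of the Sobolev interpolation inequalities on a closed manifold has only the constant positive solution. Under a nonnegative Ricci lower bound, the best known explicit range is a convex combination of the spectral gap and the Lichnerowicz bound. We enlarge this range for every subcritical exponent. We also determine the best possible gain over the Lichnerowicz bound, up to a factor that depends only on the dimension. In dimension three the gain persists at the critical exponent. In higher dimensions it vanishes, at rates which we identify. When the spectral gap is replaced by the diameter, we obtain the exact optimal range, for all exponents and all Ricci lower bounds, in terms of one-dimensional models.
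\end{abstract}
\maketitle

\section{Introduction and main results}\label{Sec:Intro}

On a compact manifold, a semilinear elliptic equation with a weak enough nonlinearity has no positive solutions other than constants. How weak it must be is a geometric question. On the round sphere the answer is known exactly, and it implies the sharp Sobolev inequalities. On general manifolds the Bochner formula gives sufficient conditions. The purpose of this paper is to improve these conditions and to find out how far they can be improved.

Let $M$ be a smooth closed connected Riemannian manifold of dimension $d\ge2$, and let $\lambda_1$ be the first positive eigenvalue of $-\Delta$. Integrals and norms refer to the normalized volume. We set $2^*=2d/(d-2)$, with $2^*=\infty$ if $d=2$. For $p\in(1,2)\cup(2,\infty)$ and $q:=p-1$, consider
\begin{equation}\label{Eqn}
-\Delta v+\frac\lambda{p-2}\,\big(v-v^{p-1}\big)=0\,.
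\end{equation}
The \emph{rigidity threshold} $\rig(M)$ is the infimum of the $\lambda>0$ for which \eqref{Eqn} has a nonconstant positive solution. If $\Ric\ge\rho$ and $p<2^*$, then
\begin{equation}\label{Known}
\rig(M)\ge(1-\theta)\,\lambda_1+\theta\,\frac{d\,\rho}{d-1}\,,\qquad\theta=\frac{(d-1)^2\,q}{d\,(d+2)+q}\,.
\end{equation}
This goes back to Licois and V\'eron \cite{LV} and to Bakry and Ledoux \cite{BL}; see also \cite{Fo}. Dolbeault, Esteban and Loss \cite{DEL} proved it in the above generality. They also refined it into $\rig\ge\Lambda_\star$, where $\Lambda_\star$ is the infimum of a nonlinear quotient recalled in Section~\ref{Sec:Prelim}. To our knowledge, \eqref{Known} is still the best bound in terms of $\lambda_1$ and $\rho$; see the recent account in \cite{CWW}.

We fix the scale as follows. For $t\in[0,1)$, let $\cM_t$ be the class of $d$-dimensional manifolds with $\Ric\ge\frac{d-1}d\,t$ and $\lambda_1\ge1$. By the Lichnerowicz--Obata theorem, every manifold with $\rho\ge0$ other than a round sphere lies, once rescaled, in the class with $t=\frac{d\,\rho}{(d-1)\lambda_1}$. The optimal version of \eqref{Known} is the function
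\[
\cL(p,t):=\inf\big\{\rig(M)\,:\,M\in\cM_t\big\}\,.
\]
Let
\[
\delta:=1-t\,,\qquad\nu:=\frac{d-2}2\,,\qquad\eps:=1-\frac{(d-2)\,q}{d+2}\,,\qquad\text{so that}\quad1-\theta=\frac{d\,(d+2)\,\eps}{d\,(d+2)+q}\,.
\]
For $d\ge3$, $\eps$ is proportional to $2^*-p$. In this notation \eqref{Known} reads $\cL-t\ge(1-\theta)\,\delta$. For $d=4$ we define
\[
\omega:=\log(2+\delta/\eps)\,,\qquad\tau:=t+\omega^{-1/2}\,,\qquad\Psi(s):=\frac\delta{\omega\,s}\,.
\]
For $d\ge5$ we let $\gamma:=\min\{\frac{d-4}d,\frac{d-2}{2d}\}$ and define
\[
\omega:=1\,,\qquad\tau:=t+\eps^\gamma\,,\qquad\Psi(s):=\Big(\frac{\delta\,\eps^{\nu-1}}s\Big)^{1/\nu}+\frac\eps{s^{1+2/\nu}}\,.
\]

\begin{thm}\label{Thm:Main}
Let $\Sigma:=\delta$ if $d=2$ or $3$, and $\Sigma:=\min\{\delta,\Psi(\tau)\}$ if $d\ge4$. There are positive constants $c$ and $C$, depending only on $d$, such that
\[
c\,\Sigma\le\cL(p,t)-t\le C\,\Sigma
\]
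for all $t\in[0,1)$ and all $p\in(1,2)\cup(2,2^*)$. If $d=3$, this also holds for $p=2^*=6$.
\end{thm}

As $p\to2^*$, the gain given by \eqref{Known} is of order $\eps$, or of order $1/p$ if $d=2$. According to Theorem~\ref{Thm:Main}, the true orders are as follows.
\[
\begin{array}{c|cccc}
&d=2,\,3&d=4&d=5&d\ge6\\ \hline
t=0&1&|\log\eps|^{-1/2}&\eps^{1/5}&\eps^{\frac{d-2}{2d}}\rule{0pt}{14pt}\\
0<t<1\ \text{fixed}&1&|\log\eps|^{-1}&\eps^{1/3}&\eps^{\frac{d-4}{d-2}}
\end{array}
\]
Chakraborty, Wang and Wu \cite{CWW} asked whether the loss of the spectral gain at the critical exponent is a limitation of the method. It is one in dimension three. In higher dimensions the loss as $p\to2^*$ is real, but slower than in \eqref{Known}.

Theorem~\ref{Thm:Main} has two further consequences, proved in Section~\ref{Sec:Consequences}. On flat tori of dimension $d\ge4$ it improves on $\Lambda_\star$ by an unbounded factor. It also shows that $\rig$ can be arbitrarily small compared with the optimal constant of the associated inequality. Whether the two differ was left undecided in \cite[Section~6]{DEL}.

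Our second result shows that \eqref{Known} is not optimal for any subcritical exponent.

\begin{thm}\label{Thm:Strict}
For each $p\in(1,2)\cup(2,2^*)$ there are constants $\vartheta<\theta$ and $C$, depending only on $d$ and $p$, such that
\[
\cL(p,t)\ge1-\min\big\{\vartheta\,\delta\,,\,C\,\delta^2\big\}\qquad\forall\,t\in[0,1)\,.
\]
\end{thm}

Thus, for $\rho\ge0$, \eqref{Known} holds with a smaller value of $\theta$. Moreover, $\lambda_1-\rig$ is at most quadratic in the Lichnerowicz deficit, whereas \eqref{Known} gives a linear bound.

With the diameter in place of $\lambda_1$, the optimal range can be found exactly. Given $\rho\in\mathbb R$, a \emph{model} is a compact interval $J$ with a solution $\ell$ of $(d-1)\,\ell''+\rho\,\ell=0$ that is positive in the interior of $J$. The function $T:=(d-1)\,\ell'/\ell$ solves
\begin{equation}\label{Riccati}
T'=-\rho-\frac{T^2}{d-1}\,.
\end{equation}
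A \emph{model solution} of $\Delta v+f(v)=0$ is a strictly monotone $z\in C^1(J)$ such that
\begin{equation}\label{ODE}
z''+T\,z'+f(z)=0\quad\text{inside }J\,,\qquad z'=0\quad\text{on }\partial J\,.
\end{equation}

\begin{thm}\label{Thm:Diam}
Let $\rho\in\mathbb R$ and $D>0$, and let $f$ be smooth on an open interval. The equation $\Delta v+f(v)=0$ has a nonconstant solution on some closed $d$-manifold with $\Ric\ge\rho$ and diameter less than $D$ if and only if it has a model solution on some model of length less than $D$.
\end{thm}

In particular, for every $p$, the infimum of $\rig$ over these manifolds is the infimum of the $\lambda$ for which \eqref{Eqn} has a positive model solution of length less than $D$. For a large range of exponents this gives a nonlinear version of the Zhong--Yang estimate.

\begin{cor}\label{Cor:ZY}
If $\Ric\ge\rho$, $M$ has diameter $D$, and $1<p\le\frac{6d-2}{3d-5}$ with $p\neq2$, then
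\[
\rig(M)\ge\frac{\pi^2}{D^2}+\frac\rho2\,.
\]
For $\rho=0$ the constant $\pi^2$ is optimal.
\end{cor}

\medskip Let us describe the method. The identity behind \eqref{Known} contains a nonnegative term which is usually discarded. This term is the Bochner integrand of a power of $v$, multiplied by a weight, so the spectral gap can be applied to it as well. If $v$ oscillates moderately, this gives a direct gain. If $v$ concentrates, we balance it against a quartic gradient term by studying the flux of $\nabla v$ through the level sets of $v$. The matching examples are built from model solutions.

Section~\ref{Sec:Prelim} contains the identities and Section~\ref{Sec:Models} the study of the models. The three theorems are proved in Section~\ref{Sec:Proofs}. Corollary~\ref{Cor:ZY} and the other consequences are in Section~\ref{Sec:Consequences}, and Section~\ref{Sec:Conclusion} says what remains open.

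\medskip We close with the earlier work on which we rely. The integral method is due to Gidas and Spruck \cite{GS} and to Bidaut-V\'eron and V\'eron \cite{BV}. Brezis and Li \cite{BrL} proved rigidity for $d=3$, $p=6$ and small $\lambda$ on a fixed manifold. The role of the dimension at the critical exponent is familiar from the Lin--Ni problem \cite{AY,DRW}, and our shooting argument is in the spirit of \cite{AP,AY}.

For linear $f$, Theorem~\ref{Thm:Diam} is the comparison theorem of Kr\"oger \cite{Kr} and of Bakry and Qian \cite{BQ}. The linear counterpart of Corollary~\ref{Cor:ZY} is in \cite{ZY,SZ}, and capped thin warped products are the usual examples of sharpness; see \cite{AN}. For nonlinear equations, Andrews and Xiong \cite{AX} obtained gradient bounds by continuation from steep barriers, assuming that a suitable family of barriers is given. We use their idea, and show that the continuation ends at a Neumann solution with the same range as $v$. Related comparisons for Dirichlet problems and on hyperbolic space are in \cite{EGM,Su}. For Sobolev \emph{inequalities}, a reduction to one dimension is known by localization \cite{CM}.

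\section{Some preliminary computations}\label{Sec:Prelim}

Let $M\in\cM_t$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $d$. We write $\bar h=\int h$, and $Q^\circ$ for the trace-free part of a tensor $Q$. The Bochner formula and the bound $\lambda_1\ge1$ give
\begin{equation}\label{Bochner}
\frac d{d-1}\int\Big(|(\nabla^2h)^\circ|^2+\Ric(\nabla h,\nabla h)\Big)=\int(\Delta h)^2\ge\int|\nabla h|^2\ge\int(h-\bar h)^2\,.
\end{equation}
By Cheng's theorem \cite{Ch}, the diameter is at most $C$. Hence balls of radius $r\le1$ have measure at least $c\,r^d$. By \cite{LY}, the kernel of $e^{s\Delta}$ is at most $C\,s^{-d/2}$ for $s\le1$, and at least $c$ for $s=1$. We shall use the following standard consequences of these bounds and of $\Ric\ge0$; see \cite{BGL}.
\begin{enumerate}
\item[(E1)] If $h\ge0$ and $\Delta h\le a\,h$, then $\int h\le C\,e^a\min h$.
\item[(E2)] If $d\le3$, then $\max h-\min h\le C\,\|\Delta h\|_2$.
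\item[(E3)] If $d\ge3$, then $\|h\|_{2^*}^2\le C\,\|\nabla h\|_2^2+C\,\|h\|_2^2$. The last term can be omitted if $h$ vanishes on a set of measure at least $1/2$.
\item[(E4)] If $h\ge0$, $-\Delta h\le W\,h$ weakly and $r>d/2$, then $\|h\|_\infty\le C(d,r,\|W\|_r)\,\|h\|_1$.
\item[(E5)] $\|\nabla h\|_\infty\le C\,(\|h\|_\infty+\|\Delta h\|_\infty)$. If $d=2$ and $r<\infty$, then $\|h\|_r\le C_r\,(\|h\|_1+\|\Delta h\|_1)$.
\end{enumerate}

Let
\[
\alpha:=\frac{2\,q}{d+2}\,,\qquad k:=\frac{d\,\alpha}2\,,\qquad j_*:=\frac\alpha2+\frac{(d-1)\,\alpha}{2\,\theta}\,.
\]
For a smooth function $v>0$ and $j\in\mathbb R$, define
\begin{gather*}
G:=\int v^{-\alpha}\,|\nabla v|^2\,,\qquad Y:=\int v^{-\alpha-2}\,|\nabla v|^4\,,\\
E_j:=\frac d{d-1}\int v^{-\alpha}\Big(\Big|\Big(\nabla^2v-j\,\frac{\nabla v\otimes\nabla v}v\Big)^\circ\Big|^2+\Ric(\nabla v,\nabla v)\Big)\,.
\end{gather*}
All three are homogeneous of degree $2-\alpha$ in $v$. The next lemma is the identity of \cite{BV,LV,DEL}, in the form that we need.

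\begin{lem}\label{Lem:Id}
For every smooth $v>0$,
\begin{equation}\label{Id}
E_k+k\,\eps\,Y=(1-\theta)\,E_{\alpha/2}+\theta\,E_{j_*}\,.
\end{equation}
If $v$ solves \eqref{Eqn}, both sides are equal to $\lambda\,G$.
\end{lem}

\begin{proof}
The map $j\mapsto E_j$ is quadratic with leading coefficient $Y$. Since $k=(1-\theta)\frac\alpha2+\theta j_*$ and $\theta(1-\theta)(j_*-\frac\alpha2)^2=k\,\eps$, we get \eqref{Id}. Let
\[
I_1=\int v^{-\alpha}(\Delta v)^2\,,\quad I_2=\int v^{-\alpha-1}\,\Delta v\,|\nabla v|^2\,,\quad I_3=\int v^{-\alpha-1}\,\nabla^2v(\nabla v,\nabla v)\,.
\]
Integration by parts and the Bochner formula give
\[
2I_3=(\alpha+1)\,Y-I_2\,,\qquad\int v^{-\alpha}\big(|\nabla^2v|^2+\Ric(\nabla v,\nabla v)\big)=I_1-\alpha I_2+\alpha I_3\,.
\]
Expanding the square in $E_k$ and using $\alpha+1-k=\eps$, we find
\[
E_k=I_1-2kI_3+k^2\,Y=I_1+kI_2-k\,\eps\,Y\,.
\]
If $v$ solves \eqref{Eqn}, then $\nabla(v^{-q}\Delta v)=-\lambda\,v^{-q}\nabla v$. Integrating this against $v^{q-\alpha}\nabla v$ and using $q-\alpha=k$ gives
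\begin{equation}\label{I1}
\lambda\,G=I_1+k\,I_2\,.\qedhere
\end{equation}
\end{proof}

The right-hand side of \eqref{Id} divided by $G$, written for $u=v^{1-\alpha/2}$, is the quotient whose infimum defines $\Lambda_\star$ in \cite{DEL}. The bound \eqref{Known} follows from $E_{\alpha/2}\ge G$ and $E_{j_*}\ge t\,G$. The next lemma improves the second of these inequalities.

\begin{lem}\label{Lem:Gap}
Assume that $\min v=1$ and $\max v=H$. For $j\ge\alpha/2$, let $w_j=\int_1^vs^{-j}\,ds$. Then
\[
E_j-t\,G\ge\delta\int(\Delta w_j)^2\ge\delta\,H^{\alpha-2j}\,G\,.
\]
Moreover $E_{\alpha/2}=\int(\Delta w_{\alpha/2})^2\ge G$.
\end{lem}

\begin{proof}
We have $G=\int v^{2j-\alpha}\,|\nabla w_j|^2$ and
\[
E_j-t\,G=\int v^{2j-\alpha}\Big[\frac d{d-1}\Big(|(\nabla^2w_j)^\circ|^2+\Ric(\nabla w_j,\nabla w_j)\Big)-t\,|\nabla w_j|^2\Big]\,.
\]
The bracket is nonnegative and the weight lies in $[1,H^{2j-\alpha}]$. We drop the weight and apply \eqref{Bochner}.
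\end{proof}

\section{One-dimensional models}\label{Sec:Models}

We first pass from manifolds to models.

\begin{prop}\label{Prop:Down}
Let $v$ be a nonconstant solution of $\Delta v+f(v)=0$ on a closed manifold with $\Ric\ge\rho$ and diameter $D$. There is a model solution with the same range as $v$, on a model of length at most $D$.
\end{prop}

\begin{proof}
Let $[m,m_+]$ be the range of $v$. The strong maximum principle gives $f(m)<0$. For $s\in(m,m_+)$, apply Hopf's lemma on $\{v>s\}$ if $f(s)\ge0$, and on $\{v<s\}$ otherwise. It shows that $\{v=s\}$ contains a regular point. Hence
\begin{equation}\label{Regular}
s\mapsto\max_{\{v=s\}}|\nabla v|\quad\text{is locally bounded away from $0$ on }(m,m_+)\,.
\end{equation}
In this proof, constants may depend on $f$, $v$ and $\rho$.

\emph{Step 1: a family of barriers.} Fix $d'>d$ and $\rho'<\rho$, and take $m'<m$ close to $m$, so that $f<0$ on $[m',m]$. For $b\in(-\infty,+\infty]$, let $T=(d'-1)\,\ell'/\ell$ solve \eqref{Riccati} with parameters $(d',\rho')$ and $T(0)=b$. Let $z$ solve
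\[
(\ell^{d'-1}z')'=-\ell^{d'-1}f(z)\,,\qquad z(0)=m'\,,\quad z'(0)=0\,.
\]
We follow $z$ on the largest interval $(0,r_b)$ on which $T$ is finite, $z'>0$ and $z<m_+$, and we set $y=z'\circ z^{-1}$.

If $r_b$ is a pole of $T$, the flux $\ell^{d'-1}z'$ tends to $0$ there, because $z$ is bounded. Then $z'$ tends to $0$ as well. The flux increases while $z\le m$, so $z$ passes the level $m$ before $r_b$. Since $T\le C/r$ on $(0,1]$ uniformly in $b$, it does so at a time $O(\sqrt{m-m'})$.

Call $b$ \emph{good} if $z$ reaches $m_+$ at a point where $T$ is finite, and $|\nabla v|<y(v)$ on $M$. This is an open condition. If $b$ is good, then $z^{-1}(v)$ is $1$-Lipschitz, so
\begin{equation}\label{Length}
r_b\le D+O(\sqrt{m-m'})\,.
\end{equation}

All sufficiently negative $b$ are good. Indeed, $T$ is then negative and has a pole at a distance which tends to $0$ as $b\to-\infty$. Also $z$ is convex while $z\le m$, so $y(m)\to\infty$. Finally $y\,y'\ge-f$, so $y\to\infty$ uniformly on $[m,m_+]$.

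On the other hand, $b=+\infty$ is not good if $m'$ is close enough to $m$. Otherwise, letting $m'\to m$, we would get
\[
|\nabla v|^2\le\big(2\,|f(m)|/d'+o(1)\big)\,(v-m)\quad\text{as }v\to m\,.
\]
At a minimum point of $v$, all eigenvalues of $\nabla^2v$ would then be at most $|f(m)|/d'$. This is impossible, since their sum is $|f(m)|$ and $d'>d$.

\emph{Step 2: the first value which is not good.} Let $b$ be this value. By continuity, \eqref{Length} holds, and $|\nabla v|\le y(v)$ wherever $y(v)$ is defined.

Suppose that $z'(r_b)>0$. Then $T(r_b)$ is finite and $z(r_b)=m_+$. As $b$ is not good, the function $h=z^{-1}(v)$ satisfies $\max|\nabla h|=1$. It solves
\[
\Delta h=T(h)+y'(v)\,(1-|\nabla h|^2)\,.
\]
At a maximum point of $|\nabla h|$ we have $\nabla^2h\,\nabla h=0$, $\Delta h=T$ and $\nabla h\cdot\nabla\Delta h=T'$. The Bochner formula gives the contradiction
\[
0\ge\tfrac12\,\Delta|\nabla h|^2\ge\frac{T^2}{d-1}+T'+\rho\ge\rho-\rho'>0\,.
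\]
Hence $z'(r_b)=0$, and \eqref{Regular} forces $z(r_b)=m_+$. So $z$ is a model solution for $(d',\rho')$, with range $[m',m_+]$.

\emph{Step 3: the limit.} Let $(d',\rho',m')\to(d,\rho,m)$. Since $T'\le|\rho'|$, for each $r\in(0,r_b)$ we have $\ell\le C\,\ell(r)$ on one of the intervals $(0,r)$ and $(r,r_b)$. Integrating the equation over that interval gives $z'\le C\,r_b$. Thus the functions $z$ are uniformly Lipschitz, and $r_b$ stays away from $0$.

Normalize $\max\ell=1$. Along a subsequence we obtain a model $[0,L]$ with $L\le D$ and a nondecreasing function $z$ with range $[m,m_+]$. It satisfies $\ell^{d-1}z'=-\int_0^r\ell^{d-1}f(z)$, and the integral vanishes at $r=L$. Hence $z$ solves \eqref{ODE}. At an interior zero of $z'$ we would have $z''=0$ and $f(z)=0$, so $z$ would be constant. Thus $z$ is strictly increasing.
\end{proof}

Next we go back from models to manifolds. Let $\lambda_1(J)$ be the first positive Neumann eigenvalue of $-\partial_r^2-T\,\partial_r$ on a model $J$.

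\begin{prop}\label{Prop:Up}
If a model $J$ carries a model solution, there is a sequence of smooth metrics on $\mathbb S^d$ with $\Ric\ge\rho$, each carrying a nonconstant solution of $\Delta v+f(v)=0$, such that $\limsup\operatorname{diam}\le|J|$ and $\liminf\lambda_1\ge\lambda_1(J)$.
\end{prop}

\begin{proof}
Write $J=[r_-,r_+]$ and $\kappa=\rho/(d-1)$. By uniqueness for the Cauchy problem, $z''\neq0$ at an endpoint where $\ell>0$.

If $\ell$ vanishes at both ends, take the round sphere. If it vanishes at one end only, move this end slightly inwards and keep the same Cauchy data. The derivative of the new solution still vanishes near the other end, and $|J|$ and $\lambda_1(J)$ change arbitrarily little. We may therefore assume that $\ell>0$ on $J$.

Let $\chi$ be a smooth nondecreasing function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For small $\eta>0$ and $b$ near $r_+$, let $\ell_\eta=\eta\,\ell$ on $[r_-,b]$. Continue $\ell_\eta$ to the right by
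\[
\ell_\eta''=-\Big(\kappa+A\,\chi\big((r-b)/\eta^2\big)\Big)\,\ell_\eta\,,
\]
with $A$ of order $\eta^{-2}$. Beyond $b+\eta^2$ the function $\ell_\eta$ is a sine. It vanishes at a distance $O(\eta)$ from $b$, with squared slope $A\,\eta^2\ell(b)^2+O(\eta^2)$. By the implicit function theorem we can choose $A$, continuously in $b$, so that the slope is $-1$. We do the same to the left of $r_-$.

Then $dr^2+\ell_\eta^2\,g_{\mathbb S^{d-1}}$ is a smooth metric on $\mathbb S^d$, with diameter at most $b-r_-+O(\eta)$. Its radial curvature $-\ell_\eta''/\ell_\eta$ is at least $\kappa$. Its tangential curvature $(1-\ell_\eta'^2)/\ell_\eta^2$ equals $\kappa+A$ on the two round caps. Elsewhere it is at least of order $\eta^{-2}$, since $\ell_\eta$ and $\ell_\eta'$ are $O(\eta)$ there. Hence $\Ric\ge\rho$.

Consider the radial solution with value $z(r_-)$ at the left pole, and the one with value $\zeta$ near $z(r_+)$ at the right pole. Integrating the equation shows that their derivatives are $O(\eta)$ on the respective caps. So the mismatch of their Cauchy data at $b$ converges uniformly, as $\eta\to0$, to the map
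\[
(\zeta,b)\mapsto\big(z(b)-\zeta\,,\,z'(b)\big)\,.
\]
This map has a nondegenerate zero at $(z(r_+),r_+)$. By Brouwer's degree the mismatch vanishes at a nearby point, which gives the required solution.

Nonradial modes have eigenvalues at least $(d-1)/\max\ell_\eta^2$, which tends to infinity. If $\lambda_1$ stays bounded, the first eigenfunctions are therefore radial. Normalize them to be $1$ at the left pole. By the same estimate on the caps, a subsequence converges to a Neumann eigenfunction on $J$ with zero mean.
\end{proof}

We now construct the model solutions which saturate Theorem~\ref{Thm:Main}. We shall use that
\begin{equation}\label{Tau}
\Psi(\tau)\le2\,\tau\qquad\text{and}\qquad t+\Psi(\tau)\ge c\,\tau\,.
\end{equation}
Indeed, $\Psi$ is decreasing, and if the factor $\delta$ in its numerator is replaced by $1$, its largest term equals $s$ at $s=\tau-t$. This gives the first inequality. For the second, either $t\ge\tau/4$, or else $\delta\ge1/2$ and $\tau\le\frac43(\tau-t)$.

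\begin{prop}\label{Prop:Shoot}
Let $d\ge4$ and $\rho=\frac{d-1}d\,t$. There are $B,c_0>0$, depending only on $d$, with the following property. If $\Psi(\tau)\le c_0\,\delta$, then \eqref{Eqn} with $\lambda=t+B\,\Psi(\tau)$ has a positive model solution on a model $J$ with $\lambda_1(J)>1$.
\end{prop}

\begin{proof}
We write $o(1)$ for quantities that can be made arbitrarily small by choosing first $B$ large and then $c_0$ small. The constants $c$ and $C$ do not depend on $B$.

\emph{Step 1: parameters.} Let $\sigma=B\,\Psi(\tau)$. The assumption gives $\eps/\delta=o(1)$ and $\lambda\le1$, and \eqref{Tau} gives $\lambda\ge c\,\tau$. Define
\[
\mu_0^2=\sqrt{\eps/\delta}\quad\text{if }d=4\,,\qquad\mu_0^2=\frac\eps{\sqrt B\,\Psi(\tau)}\quad\text{if }d\ge5\,.
\]
Then
\begin{equation}\label{Small}
\eps+\delta\,\mu_0^{2\nu}/\lambda=o(1)\,\sigma\,\omega\,\mu_0^2\,,\qquad\mu_0^2=o(1)\,\lambda^{1+2/\nu}\,.
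\end{equation}
For $d\ge5$, this is because $\sigma\mu_0^2=\sqrt B\,\eps$, while the two terms of $\Psi$ give $\delta\mu_0^{2\nu}\le\eps\,\tau$ and $\mu_0^2\le\tau^{1+2/\nu}/\sqrt B$. For $d=4$, it follows from $\sigma\omega=B\delta/\tau$, $\lambda\ge c\,\omega^{-1/2}$ and $\mu_0^2\le C\,e^{-\omega/2}$. Since $\mu_0^2$ and $\lambda$ are at least $c\,\eps$, all factors $\mu_0^{O(\eps)}$ and $\lambda^{O(\eps)}$ below are $1+o(1)$.

\emph{Step 2: the interval.} Let $\kappa=t/d$ and $\ell(r)=\sin(\sqrt\kappa\,r)/\sqrt\kappa$, with $\ell(r)=r$ if $t=0$. The function $L\mapsto\lambda_1([0,L])$ decreases from $+\infty$ to $t$, so it equals $1$ at some $R_0$. Let $\phi$ be the corresponding eigenfunction, with $\phi(0)=1$. It is decreasing, and
\[
\big(-d\,\ell^{d-1}\ell'\phi'-\ell^d\phi\big)'=\delta\,\ell^d\,|\phi'|\,,\qquad\text{hence}\quad\ell(R_0)^d\,|\phi(R_0)|=\delta\int_0^{R_0}\ell^d\,|\phi'|\,.
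\]
As $t\to1$, $\phi$ tends to $\cos(r/\sqrt d)$ locally uniformly on $[0,\pi\sqrt d)$. So $\phi(R_0)\le-1/2$ for $t$ near $1$. It follows that $c\le R_0\le C$ and $\ell(R_0)^d\le C\,\delta$ for all $t$.

Fix $R<R_0$ with the same two properties, and let $R_1=\min\{R,\pi/(2\sqrt\kappa)\}$. On $[0,R_1]$ we have $2r/\pi\le\ell\le r$. If $R_1=R$, then $\delta\ge c$.

\emph{Step 3: a barrier.} Let $a=\lambda/(q-1)$ and $f(z)=z_+^q-a\,z_+$. The function $z=a^{1/(q-1)}v$ solves $\Delta z+f(z)=0$ when $v$ solves \eqref{Eqn}. For $0<\mu\le\mu_0$, let $z$ solve $z''+Tz'+f(z)=0$ with $z(0)=\mu^{-2/(q-1)}$ and $z'(0)=0$.

Assume by contradiction that no interval $[0,L]$ with $L\le R$ carries a positive model solution. Then, for every $\mu\le\mu_0$,
\[
\Phi(r):=-\ell^{d-1}z'=\int_0^r\ell^{d-1}f(z)>0\quad\text{on }(0,R]\,.
\]
As long as $z\ge0$, the Pohozaev function
\[
\cH:=\ell^d\Big(\tfrac12\,z'^2+\tfrac\nu d\,z\,f(z)\Big)+\nu\,\ell^{d-1}\ell'\,z\,z'
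\]
satisfies
\begin{equation}\label{Poho}
\cH'=\ell^d\,|z'|\,\Big[\Big(1-\frac p{2^*}\Big)z^q-\frac2d\Big(a-\frac{\nu\,t}2\Big)z\Big]\,.
\end{equation}
Here $0<1-p/2^*\le\eps$ and $a-\nu t/2\ge\nu\sigma/2$.

Let $F=\mu^{d-2-2/(q-1)}$. By \eqref{Small}, $F/\lambda=o(1)\,a^{1/(q-1)}$. We claim that, for some $C_1=C_1(d)$ and all $\mu\le\mu_0$,
\begin{equation}\label{Barrier}
z\le C_1\,F\,(r^{2-d}+\lambda^{-1})\quad\text{on }(0,R_1]\,.
\end{equation}

Let $U_\mu(x)=\mu^{2/(q-1)}z(\mu x)$ and $U_*(x)=(1+\frac{x^2}{d(d-2)})^{-\nu}$. As $\mu\to0$, $U_\mu$ converges to the radial solution $U$ of $\Delta U+U_+^q=0$ in $\mathbb R^d$ with $U(0)=1$. This solution changes sign, because $p<2^*$ \cite{GS}. By \eqref{Poho} with $a=t=0$, its Pohozaev function is nonnegative. This is equivalent to $\big((U^{-1/\nu})'/x\big)'\ge0$, and so $U\le U_*$. Hence \eqref{Barrier} holds for small $\mu$, provided that $C_1\ge2\,(d(d-2))^\nu$.

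By continuity in $\mu$, it remains to show that \eqref{Barrier} implies the same inequality with a constant $C_3$ independent of $C_1$. We then choose $C_1>C_3$. Let $K_1=(2C_1)^3$. On $[0,K_1]$ we have $U_\mu=U_*+o(1)$ in $C^1$, so
\[
\int_0^{K_1\mu}z^q\,r^{d-1}\le C\,F
\]
with $C$ independent of $C_1$. Wherever $f(z)>0$ we have $z\ge2C_1F/\lambda$, and therefore $z\le2C_1F\,r^{2-d}$. Since $q\le3$ and $(d-2)q-d\ge1$,
\[
\int_{K_1\mu}^{R_1}f(z)_+\,r^{d-1}\le(2C_1)^q\,F/K_1\le F\,.
\]
Thus $\int_0^{R_1}\ell^{d-1}f(z)_+\le C_2F$, with $C_2$ independent of $C_1$. In particular $\Phi\le C_2F$ on $[0,R_1]$.

On $[R_1/2,R_1]$, \eqref{Barrier} gives $f(z)\le-\frac a2\,z_+$. As $\Phi(R_1)>0$ and $z$ is decreasing, we get $z(R_1)\le C\,C_2\,F/\lambda$. Integrating $|z'|\le C_2F\,\ell^{1-d}$ from $r$ to $R_1$ gives the improved inequality. This proves the claim.

\emph{Step 4: the contradiction.} Take $\mu=\mu_0$, so that $F=(1+o(1))\,\mu^\nu$. Let $r_*$ be the first zero of $z$, or $r_*=R$ if there is none in $[0,R]$. On $[0,R_1]$ we have $\ell^d|z'|\le C\,F\,r$, together with $z\le z(0)$ and \eqref{Barrier}. Beyond $R_1$ we have $z\le1$. These bounds give $\int_0^{r_*}\ell^d|z'|\,z^q\le C$. In particular $\cH\le C\,\eps$ on $[0,r_*]$.

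We also have
\begin{equation}\label{Mass}
\int_0^{r_*}\ell^d\,|z'|\,z\ge c\,\omega\,\mu^2\,.
\end{equation}
For $d\ge5$ it suffices to integrate over $[0,\mu]$. Let $d=4$. By \eqref{Barrier}, $\Phi(r)\ge c\,F-C\,F\,r^2$ for $\mu\le r\le R_1$. So $\Phi\ge c\,F$ on $[\mu,r_2]$, where $r_2=\min\{r_*,c_1\}$ for a small $c_1=c_1(d)$. If $r_2=r_*$, then
\[
C\,\eps\ge\cH(r_*)\ge c\,\mu^2/r_*^2\,.
\]
In both cases, $r_2/\mu\ge c\,(\delta/\eps)^{1/4}$. For $\mu\le r\le r_2/2$ we have $z(r)\ge\int_r^{2r}\Phi\,\ell^{-3}\ge c\,F\,r^{-2}$, and \eqref{Mass} follows.

By \eqref{Poho} and \eqref{Mass},
\[
\cH(r_*)\le C\,\eps-c\,\sigma\,\omega\,\mu^2\,.
\]
On the other hand,
\[
\cH(r_*)\ge-\nu\,\ell'\,z\,\Phi-\tfrac\nu d\,a\,\ell^dz^2\ge-C\,\delta\,F^2/\lambda\,.
\]
The last inequality is clear if $z(r_*)=0$. Otherwise $r_*=R$, $z(R)\le C\,F/\lambda$ and $\ell(R)^d\le C\delta$, and either $\ell'(R)\le0$, or $R=R_1$ and $\delta\ge c$. The two bounds on $\cH(r_*)$ contradict \eqref{Small}.
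\end{proof}

\section{Proofs}\label{Sec:Proofs}

Theorem~\ref{Thm:Diam} follows from Propositions~\ref{Prop:Down} and~\ref{Prop:Up}.

For the lower bounds in Theorems~\ref{Thm:Main} and~\ref{Thm:Strict}, let $v$ be a nonconstant positive solution on some $M\in\cM_t$. We may assume that $\lambda\le1$. The maximum principle gives $\min v\le1\le\max v$. We set
\[
\sigma=\lambda-t\,,\qquad V=\frac v{\min v}\,,\qquad H=\max V\,,\qquad w=\int_1^Vs^{-k}\,ds\,,\qquad N=\int(\Delta w)^2\,.
\]
With $G$ and $Y$ computed for $V$, Lemmata~\ref{Lem:Id} and~\ref{Lem:Gap} give
\begin{equation}\label{Key}
\sigma\,G\ge\delta\,N+k\,\eps\,Y\,.
\end{equation}
If $p>2$ and $a=\lambda/(q-1)$, then $-\Delta V=a\,(v^{q-1}-1)\,V$. Hence
\begin{equation}\label{V}
-\,a\,V\le-\Delta V\le a\,V^q\,,\qquad\int V\le C\,e^a\,,\qquad\|\Delta V\|_1\le2\,a\int V\,,
\end{equation}
where we used (E1) and $\int v^{q-1}V=\int V$.

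\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
\emph{The upper bound.} The round sphere with $\lambda_1=1$ belongs to $\cM_t$, and zonal solutions bifurcate from $v=1$ at $\lambda=1$. So $\cL-t\le\delta$. This suffices unless $d\ge4$ and $\Psi(\tau)\le c_0\,\delta$. In that case we apply Propositions~\ref{Prop:Shoot} and~\ref{Prop:Up}.

\emph{The lower bound for $d\le3$.} If $q\le4$, it follows from \eqref{Known}. Let $q\ge4$, so that $k\ge2$, $\alpha\ge8/5$ and $a\le C/k$. Multiplying $-\Delta V\ge-aV$ by $V^{1-\alpha}$ and integrating gives
\[
(\alpha-1)\,G\le a\int V^{2-\alpha}\le a\int V\,,
\]
so $G\le C\,k^{-2}$. If $H^{k-1}\ge2$, the oscillation of $w$ is at least $1/(2k)$, and (E2) gives $N\ge c\,k^{-2}\ge c\,G$. If $H^{k-1}\le2$, then $G\le H^{(d-1)\alpha}N\le C\,N$. In both cases \eqref{Key} gives $\sigma\ge c\,\delta$. This argument includes the case $d=3$, $p=6$.

\emph{The lower bound for $d\ge4$.} By \eqref{Known} we may assume that $\eps$ is small. Then $\alpha=(1-\eps)/\nu$, $1/\nu\le q-1\le2/\nu$, and $a\le C\lambda$. For $s\ge1$, let
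\[
\mathsf m(s)=|\{V>s\}|\,,\qquad\Phi(s)=\int_{\{V>s\}}(-\Delta V)\,.
\]
For any Lipschitz function $\Xi$ with $\Xi(1)=0$,
\begin{equation}\label{Coarea}
\int\Xi'(V)\,|\nabla V|^2=\int\Xi(V)\,(-\Delta V)=\int_1^\infty\Xi'(s)\,\Phi(s)\,ds\,.
\end{equation}
Together with \eqref{V}, this shows that $0\le\Phi\le C\lambda$. We write $G(s_1,s_2)=\int_{s_1}^{s_2}s^{-\alpha}\,\Phi\,ds$, so that $G=G(1,\infty)$.

\emph{Step 1: the flux at high levels.} By \eqref{V}, there is $K_0=K_0(d)\ge1$ with $\mathsf m(K_0)\le1/2$. For $s\ge2K_0$, apply (E3) to $\min\{(V-s/2)_+,s/2\}$. This gives
\begin{equation}\label{Vol}
\mathsf m(s)\le C\Big(s^{-2}\int_{s/2}^s\Phi\Big)^{1+1/\nu}\le C\,(\lambda/s)^{1+1/\nu}\,.
\end{equation}
For $K\ge8K_0$, set
\[
\Phi_0=K^{-1}\int_{K/4}^K\Phi\,,\qquad\Phi_*=\sup_{s\ge K}\Phi(s)\,.
\]
The first inequality in \eqref{Vol} and the bound $\Phi\le C$ give $\mathsf m(s)\le C\,s^{-1-1/\nu}(\Phi_0+\Phi_*)$ for $s\ge K/2$. For $K/2\le s'\le K\le s$ we deduce that
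\[
\Phi(s)-\Phi(s')\le a\int_{\{V>K/2\}}V\le C\,K^{-1/\nu}\,(\Phi_0+\Phi_*)\,.
\]
We average over $s'$ and fix $K=K(d)$ so that $C\,K^{-1/\nu}\le1/2$. Then $\Phi_*\le5\,\Phi_0$.

Next, (E3) applied to $|\nabla w|$ and the Bochner formula give $\|\nabla w\|_{2^*}^2\le C\,N$. By H\"older's inequality and \eqref{Vol},
\begin{equation}\label{Flux}
\Phi_*\le C\int_{\{V>K/4\}}|\nabla w|^2\le C\,\mathsf m(K/4)^{2/d}\,N\le C\,\lambda^{1/\nu}N\,.
\end{equation}
We also have $G(1,K)\le C\int|\nabla w|^2\le C\,N$. If $G(1,K)\ge G/10$, then \eqref{Key} gives $\sigma\ge c\,\delta$ and we are done. Otherwise there is a level $S>K$ such that
\[
G(S,\infty)=\tfrac1{10}\,G\,,\qquad G(K,S)\ge\tfrac45\,G\,.
\]

\emph{Step 2: two lower bounds for $\sigma$.} By \eqref{Flux} and \eqref{Key},
\begin{equation}\label{A}
\sigma\ge c\,\delta\,\lambda^{-1/\nu}\Big(\int_K^Ss^{-\alpha}\,ds\Big)^{-1}\,.
\end{equation}
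For $s\ge K$, let $h_s=(V^{1-\alpha/2}-(s/2)^{1-\alpha/2})_+$. Then $V^{2-\alpha}\le C\,h_s^2$ on $\{V>s\}$, and $\|h_s\|_{2^*}^2\le C\,G$ by (E3). The Cauchy--Schwarz and H\"older inequalities and \eqref{Vol} give
\[
(G/10)^2\le Y\int_{\{V>S\}}V^{2-\alpha}\le C\,Y\,\mathsf m(S)^{2/d}\,G\le C\,Y\,(\lambda/S)^{1/\nu}\,G\,.
\]
Hence, by \eqref{Key},
\begin{equation}\label{B}
\sigma\ge c\,\eps\,(S/\lambda)^{1/\nu}\,.
\end{equation}
In particular $S\le C\,(\delta/\eps)^\nu$, and so $S^\eps\le C$.

If $d=4$, the integral in \eqref{A} is at most $C\log S\le C\,\omega$. Thus $\sigma\ge c\,\Psi(\lambda)$. If $d\ge5$, the integral is at most $C\,S^{1-1/\nu}$. Multiplying \eqref{A} by the $(\nu-1)$th power of \eqref{B} then gives
\begin{equation}\label{C}
\sigma^\nu\ge c\,\delta\,\eps^{\nu-1}/\lambda\,.
\end{equation}

\emph{Step 3: a lower bound for $S$ when $d\ge5$.} Let
\[
\Xi(s)=(s^{1-\alpha}-K^{1-\alpha})_+\quad\text{for }s\le S\,,\qquad\Xi(s)=\Xi(S)\,(S/s)^q\quad\text{for }s\ge S\,.
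\]
Then $\Xi'\ge\frac13s^{-\alpha}$ on $(K,S)$, and $\Xi'\ge-\frac73s^{-\alpha}$ on $(S,\infty)$. Let $V_S=\min\{V,S\}$. By \eqref{Coarea} and \eqref{V},
\[
\frac G{30}\le a\int\Xi(V)\,V^q\le C\,\lambda\int_{\{V>K\}}h_K^2\,V_S^{2/\nu}\le C\,\lambda\,G\,\Big(\int_{\{V>K\}}V_S^{2+2/\nu}\Big)^{2/d}\,.
\]
By \eqref{Vol}, the last integral is at most $C\,(\lambda S)^{1+1/\nu}$. So $1\le C\,\lambda\,(\lambda S)^{1/\nu}$, that is, $S\ge c\,\lambda^{-1-\nu}$. With \eqref{B} this gives $\sigma\ge c\,\eps\,\lambda^{-1-2/\nu}$. Together with \eqref{C}, we again have $\sigma\ge c\,\Psi(\lambda)$.

\emph{Step 4: conclusion.} If $\lambda\le2\tau$, then $\Psi(\lambda)\ge c\,\Psi(\tau)$. If $\lambda>2\tau$, then $\sigma\ge\tau\ge\Psi(\tau)/2$ by \eqref{Tau}. In both cases $\sigma\ge c\,\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Strict}]
In this proof, constants depend on $d$ and $p$. By \eqref{Known}, $\lambda\ge1-\theta$.

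\emph{Step 1: if $p>2$, then $H\le C$.} By (E4) and \eqref{V}, it suffices to bound $v^{q-1}$ in $L^r$ for some $r>d/2$. For $d=2$ this follows from $v\le V$, \eqref{V} and (E5).

Let $d\ge3$, so that $\alpha<2$, and compute $G$, $Y$, $I_1$ and $I_2$ for $v$. By \eqref{Key}, $Y\le C\,G$. Since $G^2\le Y\int v^{2-\alpha}$, we get $G\le C\int v^{2-\alpha}$. From \eqref{I1} and $I_2^2\le I_1Y$ we get $I_1\le C\,G$. Since $I_1=a^2\int v^{-\alpha}(v^q-v)^2$, it follows that
\[
\int v^{2q-\alpha}\le C\int v^{2-\alpha}\,.
\]
By H\"older's inequality the left-hand side is then bounded. This is enough, because $(2q-\alpha)/(q-1)>(d+1)/2$ for $p<2^*$.

\emph{Step 2: the case $p<2$.} Here $\int v=\int v^q\le(\int v)^q$, so $\int v\le1$. As $-\Delta v\le C\,v$, (E4) and (E5) bound $v$, $\Delta v$ and $\nabla v$ uniformly. Let $u=v^{1-\alpha/2}$. Since $\alpha<1$, we have
\[
\Delta u\le C\,v^{q-\alpha/2}\,,\qquad(1-\alpha)\,G=-\int v^{1-\alpha}\,\Delta v\le C\,,
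\]
with $G$ computed for $v$. Also $\bar u\ge c$, because $\max v\ge1$ and $\nabla v$ is bounded.

Suppose that $\min v$ is smaller than a suitable constant. Then $\Delta u+u-\bar u\le-\bar u/2$ on a ball of radius $c$ around a minimum point. By \eqref{Bochner},
\[
\int(\Delta u)^2-\int|\nabla u|^2\ge\int(\Delta u+u-\bar u)^2\ge c\,.
\]
Hence $E_{\alpha/2}\ge(1+c)\,G$, and Lemma~\ref{Lem:Id} gives $\lambda\ge1-\theta\,\delta+c$. As $\lambda\le1$, this forces $\delta\ge c$, and both asserted bounds follow. In the remaining case, $H\le C$.

\emph{Step 3: the case $H\le C$.} Lemmata~\ref{Lem:Id} and~\ref{Lem:Gap} give
\[
\lambda\ge1-\theta\,\big(1-H^{\alpha-2j_*}\big)\,\delta\,,
\]
which is the first bound.

For the second, note that $c\le v\le C$. On this interval, $s\mapsto s^q-s$ is Lipschitz and $|s^q-s|\ge c\,|s-1|$. Since $\int(v^q-v)=0$, we get $|\bar v-1|\le C\,\|v-\bar v\|_1$. Applying (E4) to $|v-1|$ and then \eqref{Bochner}, we obtain
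\[
(H-1)^2\le C\,\|v-1\|_1^2\le C\,G\le C\,Y/G\,,
\]
where the last step uses $G^2\le C\,Y$. By \eqref{Key} and Lemma~\ref{Lem:Gap},
\[
\sigma\ge\delta\,H^{-(d-1)\alpha}+c\,(H-1)^2\ge\delta-C\,\delta\,(H-1)+c\,(H-1)^2\ge\delta-C\,\delta^2\,.\qedhere
\]
\end{proof}

\section{Further results and consequences}\label{Sec:Consequences}

\begin{proof}[Proof of Corollary~\ref{Cor:ZY}]
If \eqref{Eqn} has a nonconstant positive solution, Proposition~\ref{Prop:Down} gives a positive model solution $z$ on a model $J$ with $|J|\le D$. It satisfies
\[
\big(z^{-q}(z''+Tz')\big)'=-\lambda\,z^{-q}z'\,.
\]
Let $b=\frac{4q}{3(d+1)}$, $j=q-b$, $\xi=z^{-j}z'$ and $X=z'/z$. We multiply by $z^{q-2j}z'$ and integrate with respect to Lebesgue measure. This gives
\[
\lambda\int_J\xi^2=\int_J\big(\xi'+jX\xi+T\xi\big)\big(\xi'+bX\xi\big)\,.
\]
The function $\xi$ vanishes linearly at both ends. Integrating by parts and using \eqref{Riccati},
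\[
\int_JX\,\xi\,\xi'=\frac{1-j}3\int_JX^2\xi^2\,,\qquad\int_JT\,\xi\,\xi'=\frac12\int_J\Big(\rho+\frac{T^2}{d-1}\Big)\xi^2\,.
\]
Therefore
\[
\Big(\lambda-\frac\rho2\Big)\int_J\xi^2=\int_J\xi'^2+\int_J\Big[\frac{\big(T+(d-1)\,b\,X\big)^2}{2\,(d-1)}+\Big(\frac{8\,q^2}{9\,(d+1)}-\frac{q\,(q-1)}3\Big)X^2\Big]\xi^2\,.
\]
The coefficient of $X^2$ is nonnegative exactly when $(3d-5)\,q\le3\,(d+1)$, which is our assumption on $p$. Wirtinger's inequality now gives the bound.

For the optimality, take the product of a circle of length $2L$ with a shrinking flat torus. Its diameter tends to $L$, and solutions depending only on the first variable bifurcate at $\lambda=\pi^2/L^2$.
\end{proof}

Some restriction on $p$ is necessary in Corollary~\ref{Cor:ZY}. Diameters are bounded in $\cM_0$, while $\cL(p,0)\to0$ as $p\to2^*$ when $d\ge4$.

Let $\Lambda$ be the optimal constant in the interpolation inequality
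\[
\|\nabla h\|_2^2\ge\frac\Lambda{p-2}\,\big(\|h\|_p^2-\|h\|_2^2\big)\,.
\]
For $2<p<2^*$, minimizers of $\big(\|\nabla h\|_2^2+\frac\lambda{p-2}\|h\|_2^2\big)/\|h\|_p^2$ exist and are multiples of positive solutions of \eqref{Eqn}. Hence $\Lambda\ge\rig$, and all our lower bounds also hold for $\Lambda$. Thus $\Lambda_\star\le\rig\le\Lambda$. Both ratios can be arbitrarily large.

\begin{prop}\label{Prop:Sep}
Let $d\ge4$ and $p\to2^*$.
\begin{enumerate}
\item[(i)] On any fixed flat torus, $\rig/\Lambda_\star\to\infty$.
\item[(ii)] There are metrics on $\mathbb S^d$, depending on $p$, with $\Ric\ge0$ and $\Lambda/\rig\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $\chi$ be smooth, equal to $|x|^2$ near $x=0$ and positive elsewhere. Take $v=(\mu^2+\chi)^{-1/(k-1)}$ with $\mu^{2\nu}=\eps$. The trace-free Hessian of $v^{1-k}$ vanishes near $0$, so $E_k$ stays bounded. We also have $\eps\,Y\le C\,\eps\,\mu^{2-d}=C$. Finally, $G\ge c\,\mu^{4-d}$ if $d\ge5$, and $G\ge c\,|\log\mu|$ if $d=4$. Here constants may depend on the torus.

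By \eqref{Id}, $\Lambda_\star=O(\eps^{(d-4)/(d-2)})$ if $d\ge5$, and $\Lambda_\star=O(|\log\eps|^{-1})$ if $d=4$. Theorem~\ref{Thm:Main} with $t=0$ gives $\rig\ge c\,\eps^\gamma$ and $\rig\ge c\,|\log\eps|^{-1/2}$ respectively, and $\gamma<\frac{d-4}{d-2}$.

(ii) We have $\|h\|_p^2\le\bar h^2+(p-1)\,\|h-\bar h\|_p^2$ for $p\ge2$; see \cite[Section~6.2]{BGL}. With (E3) and \eqref{Bochner}, this gives $\Lambda\ge c\,(p-2)$ on all of $\cM_0$. On the metrics provided by Propositions~\ref{Prop:Shoot} and~\ref{Prop:Up} with $t=0$, we have $\rig\le B\,\Psi(\tau)\to0$.
\end{proof}

\section{Concluding remarks}\label{Sec:Conclusion}

In terms of the diameter, Theorem~\ref{Thm:Diam} gives the exact optimal range. In terms of the spectral gap, Theorem~\ref{Thm:Main} determines $\cL(p,t)-t$ only up to a dimensional factor, and we have not made the constants in Theorems~\ref{Thm:Main} and~\ref{Thm:Strict} explicit. On a particular manifold the constant $\Lambda_\star$ uses more information than $\rho$ and $\lambda_1$, and we do not claim to exceed it in every case.

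The exact value of $\cL$ remains open. Our examples suggest a candidate. Take the models $[0,L]$ with $\ell(0)=0$ and $\lambda_1([0,L])>1$, and let $\cL_0$ be the infimum of the $\lambda$ for which one of them carries a positive model solution. These models describe radial functions on balls in a space of constant curvature. Proposition~\ref{Prop:Up} shows that $\cL\le\cL_0$, and we expect equality for subcritical $p$. The missing step is a spectral comparison: Proposition~\ref{Prop:Down} bounds the length of the model, but does not compare its first eigenvalue with that of $M$.

\end{document}
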